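# Support planes and the boundary geometry of hyperbolic convex cores

Claude

*Autonomous unpublished manuscript*

Consider a complete hyperbolic 3-manifold $M$ whose fundamental group is finitely generated and non-elementary. Its *convex core* $C_M$ is the quotient of the convex hull of the limit set. Thurston [Th1] showed that $\partial C_M$ is a hyperbolic surface of finite area, bent along a compactly supported measured geodesic lamination. When $C_M$ is 2-dimensional, $\partial C_M$ stands for its two sides, joined with bending angle $\pi$ along any boundary geodesics.

Let $\mathcal{QD}(M)$ be the manifold of quasi-isometric deformations of $M$, up to isotopy. The metric and the bending of the convex core boundary give two maps
$$\mu:\mathcal{QD}(M)\to\mathcal T(\partial C_M),\qquad \beta:\mathcal{QD}(M)\to\mathcal{ML}(\partial C_M),$$
to Teichmüller space and to the space of compactly supported measured laminations. We give a short proof of the two main theorems of F. Bonahon's paper [Bo3]. As there, $M$ may have cusps, degenerate ends or compressible boundary, and it may be Fuchsian.

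**Theorem 1** (Bonahon). *The map $\mu$ is of class $\mathrm C^1$.*

The target of $\beta$ is only a piecewise linear manifold. A map $f$ is *tangentiable* if, in charts and at every point $z$, the quotient $(f(z_n)-f(z))/t_n$ has a limit depending only on $\dot z$ whenever $t_n\to0^+$ and $(z_n-z)/t_n\to\dot z$.

**Theorem 2** (Bonahon). *The map $\beta$ is tangentiable.*

The argument also shows that $\beta$ is locally Lipschitz.

Bonahon differentiates the map which sends a metric and a lamination to the bent holonomy, and then inverts it. He relies on his description of tangent vectors to $\mathcal{ML}$ by transverse cocycles [Bo2] and on his holomorphic shear-bend coordinates [Bo1]. Separate arguments then give the existence of the tangent map, its injectivity, and the linearity and continuity of $d\mu$. Later papers such as [KrS], [Maz] and [DuS] quote these results, and we know of no other proof.

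The proof below uses neither transverse cocycles nor shear-bend coordinates. A support plane of the convex hull has the limit set on one side and touches it at the ends of a bending line. Since the limit set moves smoothly, this determines the velocity of the plane up to rotation about that line. That rotation does not affect the induced metric, and Theorem 1 follows. On a flat piece the same inequalities determine the whole velocity, as a maximum of linear functions, and Theorem 2 follows. To take limits we need only a Lipschitz bound for bending, which is proved in §2.

Several ingredients are borrowed. Lemma 3 is a variant of estimates of Thurston [Th2] and Bonahon [Bo2] (compare [Wei]), for which we include a direct proof. Lemma 6 is the usual envelope argument, as in [Dan]. The vector-valued integrals of §4 go back to Mess [Mes], and for Fuchsian groups their relation to convex envelopes is familiar from [BaF] and [Dia]. Because we use the limit set, we do not recover the by-product of [Bo3] on arbitrary complex projective structures.

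As in [Bo3], we may assume that $M$ is orientable, since the three spaces for $M$ are submanifolds of those for its orientation cover. It is enough to treat one component $S$ of $\partial C_M$. It is also enough to work at the point $M$ of $\mathcal{QD}(M)$, since any point can be taken as base point.

## §1. Classical facts

We use the hyperboloid models $\mathbb H^2\subset\mathbb R^{2,1}$ and $\mathbb H^3\subset\mathbb R^{3,1}=\mathbb R^{2,1}\oplus\mathbb Re$, where $\langle e,e\rangle=1$. Points at infinity are null vectors with time coordinate $1$. Euclidean norms are denoted by $|\cdot|$. For $X\in\mathbb R^{2,1}$, set
$$J(X)v=\langle e,v\rangle X-\langle X,v\rangle e .$$
If $\langle X,X\rangle=1$, then $J(X)$ generates the rotations about the geodesic $X^\perp\cap\mathbb H^2$. We have $\mathfrak{so}(3,1)=\mathfrak{so}(2,1)\oplus J(\mathbb R^{2,1})$. Moreover $[\alpha,J(X)]=J(\alpha X)$ for $\alpha\in\mathfrak{so}(2,1)$, and $[J(\eta),J(X)]\in\mathfrak{so}(2,1)$.

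**(A) The limit set** [AhB], [Ber], [Sul]. In a coordinate $z$ on $\mathcal{QD}(M)$ centered at $M$, the holonomy $\rho_z:\pi_1(M)\to\mathrm{SO}_0(3,1)$ can be chosen smooth in $z$. Its limit set is $\Lambda_z=w_z(\Lambda_0)$, where the $w_z$ are homeomorphisms of the sphere and $w_0$ is the identity. Both $w_z(p)$ and its derivative in $z$ are continuous in $(z,p)$.

**(B) Continuity** [KeS]; see also [KaT]. The metric $m_z\in\mathcal T(S)$ and the bending lamination $b_z\in\mathcal{ML}(S)$ are continuous in $z$.

**(C) Teichmüller space** [AhB], [Ahl]. We work in a chart of $\mathcal T(S)$ around $m_0$, with Fuchsian holonomies $r_m$ depending smoothly on $m$. The map $(m,h)\mapsto hr_mh^{-1}$, with $h\in\mathrm{SO}_0(2,1)$, is an immersion into the space of representations. The circle homeomorphisms conjugating $r_{m_0}$ to $r_m$ have the regularity stated in (A). By Mori's theorem they are uniformly $\frac34$-Hölder for $m$ near $m_0$. They take the endpoints of a geodesic $g$ to those of a geodesic $g_m$.

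We identify the universal cover of $(S,m_0)$ with $\mathbb H^2$, and regard measured laminations as invariant measures on its space of geodesics.

**(D) Train tracks** [Th1], [FLP], [PeH]. The intersection numbers with finitely many suitable closed curves embed $\mathcal{ML}(S)$ as a piecewise linear submanifold of some $\mathbb R^d$. This defines $|b-b'|$. The image is a finite union of convex polyhedral cones. On each cone, the laminations are carried by a single train track, with edge weights linear in the coordinates. The edge paths of the lifted track are embedded uniform quasi-geodesics. One recovers $b$ by replacing each edge $E$ by a horizontally foliated rectangle of height $b(E)$, gluing at the switches, and straightening the horizontal lines. Lebesgue measure on the heights then corresponds to $b$.

**(E) Simple geodesics** [BiS]. Let $\mathcal G$ be the closure of the set of all lifted leaves of all $b\in\mathcal{ML}(S)$. The union of the geodesics of $\mathcal G$ is a closed subset of $\mathbb H^2$ of area zero.

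We call the points outside this subset *generic*, and fix a generic point $x_0$. For generic $x$, the set $\mathcal G_x$ of those $g\in\mathcal G$ which separate $x_0$ from $x$ is compact and open in $\mathcal G$. From now on, constants and neighborhoods may depend on $x$. For a function $F$ on $\mathcal G_x$, let $\|F\|$ be the sum of $\sup|F|$ and of its $\frac12$-Hölder constant.

For $m$ near $m_0$, the geodesics $g_m$ with $g\in\mathcal G$ avoid fixed discs around $x_0$ and $x$, and separate these discs exactly when $g\in\mathcal G_x$. In that case let $N_m(g)\in\mathbb R^{2,1}$ be the unit normal of $g_m$ pointing towards $x$, and write $N=N_{m_0}$. By (C), the derivative $\partial_mN_m(g)$ is continuous in $(m,g)$. Uniform convergence and the $\frac34$-Hölder bound give
$$\|N_m-N\|\to0\quad\text{as } m\to m_0. \tag{1}$$

Order the leaves of $b$ in $\mathcal G_x$ from $x_0$ to $x$. For $0<u<b(\mathcal G_x)$, let $g_b(u)$ be the first leaf at which the accumulated mass reaches $u$. Thus $g_b$ sends Lebesgue measure to $b$. Put
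$$X_{m,b}(u)=N_m(g_b(u))\ \text{ if } 0<u<b(\mathcal G_x),\qquad X_{m,b}(u)=0\ \text{ otherwise.}$$

Say that a vector $\nu$ *supports* $\Lambda_z$ if $\langle\nu,p\rangle\le0$ for every $p\in\Lambda_z$. The points where equality holds are its *contact points*.

**(F) Bending** [Th1], [EpM]. The convex hull boundary over $S$ is parametrized by a pleated surface $f_z:\mathbb H^2\to\mathbb H^3$ with $f_z\circ r_{m_z}(\gamma)=\rho_z(\gamma)\circ f_z$ for $\gamma\in\pi_1(S)$. The group $\rho_z(\pi_1(S))$ is non-elementary. For generic $x$ and small $z$, the map $f_z$ agrees near $x$ with an element $A_z(x)\in\mathrm{SO}_0(3,1)$. We orient $S$ so that $A_z(x)e$ is the outward normal, and write $A_z=A_z(x_0)$.

The isometry $A_z(x)$ is obtained from $A_z$ by rotating successively about the leaves between $x_0$ and $x$. In other words, the solution of
$$\frac{dZ_z}{du}=Z_z\,J\bigl(X_{m_z,b_z}(u)\bigr),\qquad Z_z(0)=A_z \tag{2}$$
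equals $A_z(x)$ for $u\ge b_z(\mathcal G_x)$. The plane $Z_z(u)\mathbb H^2$ rolls over the convex hull, so $Z_z(u)e$ supports $\Lambda_z$ for every $u$. For $0<u<b_z(\mathcal G_x)$, the isometry $Z_z(u)$ sends the geodesic of $\mathbb H^2$ orthogonal to $X_{m_z,b_z}(u)$ to a bending line, whose two endpoints are contact points of $Z_z(u)e$.

## §2. Proof that bending is Lipschitz

Fix a generic point $x$.

**Lemma 3.** *For all $b,b'\in\mathcal{ML}(S)$ and every $\frac12$-Hölder function $F$ on $\mathcal G_x$,*
$$\Bigl|\int_{\mathcal G_x}F\,d(b-b')\Bigr|\le C\|F\|\,|b-b'|.$$

*Proof.* If $b$ and $b'$ lie in different cones of (D), then, the cones being polyhedral, their intersection contains a point within $C|b-b'|$ of both. So we may assume that $b$ and $b'$ are carried by the same track, with weights differing by at most $\varepsilon=C|b-b'|$.

Choose edges $E_1,\dots,E_q$ of the lifted track such that every edge path whose geodesic is in $\mathcal G_x$ contains one of them. Consider the edge paths through $E_i$ followed by leaves of $b$ or $b'$. On such a path, let $F_i$ equal $F$ if the leaf is in $\mathcal G_x$ and the path avoids $E_1,\dots,E_{i-1}$, and let it be $0$ otherwise.

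Suppose that two of these paths agree for $j$ steps on each side of $E_i$. Their geodesics are then exponentially close. Once $j$ exceeds a fixed bound, the two paths also fall in the same case of the definition of $F_i$. Hence their values of $F_i$ differ by at most $C\theta^j\|F\|$, for a fixed $\theta<1$.

Let $c_b(y)$ be the edge path of the horizontal line at height $y$ in the rectangle of $E_i$. Then
$$\int_{\mathcal G_x} F\,db=\sum_i\int_0^{b(E_i)}F_i(c_b(y))\,dy ,$$
and similarly for $b'$. Follow the two lines which start at height $y$, in either direction. Crossing a switch changes a height by a signed sum of boundedly many weights. So, as long as the lines take the same edges, their heights after $j$ steps differ by at most $Cj\varepsilon$. If they first take different edges at step $j$, the line for $b$ therefore passes within $Cj\varepsilon$ of a corner of a rectangle at that step. The passage from one rectangle to the next preserves Lebesgue measure, and there are finitely many corners in $S$. So this happens for a set of $y$ of measure at most $Cj\varepsilon$.

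The two ranges of $y$ differ in length by at most $\varepsilon$. Thus the two integrals of $F_i$ differ by at most $C\varepsilon\|F\|\bigl(1+\sum_j j\theta^{j}\bigr)$. ∎

**Lemma 4.** *For $(m,b)$ and $(m',b')$ near $(m_0,b_0)$,*
$$\int_0^\infty|X_{m,b}-X_{m',b'}|\,du\le C\bigl(|m-m'|+|b-b'|\bigr).$$
*Moreover, for all but countably many $u$, we have $X_{m,b}(u)\to X_{m_0,b_0}(u)$ as $(m,b)\to(m_0,b_0)$.*

*Proof.* Since $|N_m-N_{m'}|\le C|m-m'|$, it suffices to prove the inequality for $m=m'$. Let $v\in\mathbb H^2$ be close to $x$. The function $F(g)=\langle N_m(g),v\rangle$ is the hyperbolic sine of the distance from $v$ to $g_m$. So $\langle X_{m,b}(u),v\rangle$ is non-negative and non-increasing for $u>0$, and it exceeds $a>0$ on an initial interval of length $b\{F>a\}$. Therefore
$$\int_0^\infty|\langle X_{m,b}-X_{m,b'},v\rangle|\,du=\int_0^\infty\bigl|(b-b')\{F>a\}\bigr|\,da=\int_{\mathcal G_x}\chi\circ F\;d(b-b'),$$
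where $\chi(y)=\int_0^y\operatorname{sign}\bigl((b-b')\{F>a\}\bigr)\,da$. Since $\|\chi\circ F\|\le\|F\|\le C$, Lemma 3 bounds this by $C|b-b'|$. Three such points $v$ forming a basis of $\mathbb R^{2,1}$ give the inequality.

The last assertion holds because monotone functions which converge in $L^1$ converge at each continuity point of their limit. ∎

By Lemma 4 and Gronwall's inequality, $A_z^{-1}Z_z(u)$ is a Lipschitz function of $(m_z,b_z)$, uniformly in $u$. For $\gamma\in\pi_1(S)$, write $\gamma x_0=r_{m_0}(\gamma)x_0$. Equivariance of $f_z$ gives, for small $z$,
$$r_{m_z}(\gamma)=A_z(\gamma x_0)^{-1}\rho_z(\gamma)A_z. \tag{3}$$
With (B), this shows that $A_z^{-1}\rho_z(\gamma)A_z$ is continuous at $z=0$. So is $\rho_z(\gamma)$. Applying this to three loxodromic elements with distinct attracting fixed points, we see that $A_z$ is continuous at $0$.

Consequently the map
$$P(z)=(z,m_z,b_z,A_z),$$
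which takes values in a finite-dimensional vector space, is continuous at $0$. For $z,z'$ near $0$ we have
$$\sup_u|Z_{z'}(u)-Z_z(u)|\le C\,|P(z')-P(z)|. \tag{4}$$

## §3. Proof that the variation of the metric is linear

A *secant* consists of sequences $z_n\to0$, $z_n'\to0$ and $t_n\to0^+$ for which the limit
$$\lim_{n\to\infty}\frac{P(z_n')-P(z_n)}{t_n}=(\dot z,\dot m,\dot b,\dot A)$$
exists. It is *based* if $z_n=0$ for every $n$. Objects attached to $z_n$ will carry a subscript $n$, those attached to $z'_n$ a prime as well, and those attached to $z=0$ a subscript $0$. For $p\in\Lambda_0$, let $\dot p$ be the derivative of $w_z(p)$ at $0$ in the direction $\dot z$. It is linear in $\dot z$.

**Proposition 5.** *There is a linear map $L$ such that $\dot m=L\dot z$ for every secant.*

We begin by linearizing (2). Fix a generic $x$ and a number $U>b_0(\mathcal G_x)$, so that $Z_z(U)=A_z(x)$ for small $z$. By (4), the matrices
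$$\xi_n(u)=\bigl(Z_n(u)^{-1}Z_n'(u)-\mathrm{Id}\bigr)/t_n$$
are uniformly bounded on $[0,U]$. Since $\mathrm{Id}+t_n\xi_n\in\mathrm{SO}_0(3,1)$, projecting to the Lie algebra gives
$$\xi_n=\alpha_n+J(\eta_n)+O(t_n),\qquad \alpha_n(u)\in\mathfrak{so}(2,1),\quad\eta_n(u)\in\mathbb R^{2,1}.$$
By (2),
$$\frac{d\xi_n}{du}=\xi_nJ(X_n')-J(X_n)\xi_n+\frac{J(X_n'-X_n)}{t_n}.$$
Integrate this, use that $X_n$ and $X'_n$ tend to $X_0$ in $L^1$, and separate the two components. We obtain
$$\alpha_n(u)=\alpha_n(0)+\int_0^u[J(\eta_n),J(X_0)]+o(1), \tag{5}$$
$$\eta_n(U)=\eta_n(0)+\int_0^U\alpha_nX_0+\frac1{t_n}\int_0^U(X_n'-X_n)+o(1). \tag{6}$$
The variation of the lamination is absent from (5), and $\eta_n$ enters there only modulo $X_0$. The next lemma controls exactly this part of $\eta_n$.

**Lemma 6.** *Fix $u\in[0,U]$, and suppose that $\eta_n(u)\to\eta$ along a subsequence. For $p\in\Lambda_0$, set*
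$$D(p)=\langle Z_0(u)\eta,p\rangle+\langle Z_0(u)e,\dot p\rangle .$$
*If, along this subsequence, $p$ is a limit of contact points of $\nu_n=Z_n(u)e$, then $D(p)\le0$. If it is a limit of contact points of $\nu'_n=Z'_n(u)e$, then $D(p)\ge0$.*

*Proof.* We have $(\nu_n'-\nu_n)/t_n=Z_n(u)\xi_n(u)e\to Z_0(u)\eta$. By (A), for any sequence $p_n\to p$ in $\Lambda_0$,
$$D(p)=\lim\frac{\langle\nu_n',w_{z_n'}(p_n)\rangle-\langle\nu_n,w_{z_n}(p_n)\rangle}{t_n}.$$
Both scalar products are non-positive. Under the first hypothesis we can choose $p_n$ so that the one involving $\nu_n$ vanishes. Under the second we can make the one involving $\nu'_n$ vanish. ∎

*Proof of Proposition 5.* For $0<u<b_0(\mathcal G_x)$, let $p^\pm$ be the endpoints of the bending line of $f_0$ with parameter $u$. The vectors $Z_0(u)^{-1}p^\pm$ span the non-degenerate plane $X_0(u)^\perp\subset\mathbb R^{2,1}$. So the equations $D(p^+)=D(p^-)=0$ determine $\eta$ modulo $X_0(u)$. Let $\bar\eta(u)$ be their solution in $X_0(u)^\perp$, and put $\bar\eta(u)=0$ for other $u$. This function is bounded and measurable in $u$, and it depends on the secant only through $\dot z$, linearly.

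For almost every $u<b_0(\mathcal G_x)$, Lemma 4 shows that the bending lines of $f_n$ and $f_n'$ with parameter $u$ both converge to that of $f_0$. Both inequalities of Lemma 6 then apply to $p^\pm$. Hence every limit point of $\eta_n(u)$ equals $\bar\eta(u)$ modulo $X_0(u)$. By dominated convergence in (5), $\alpha_n(u)$ converges to
$$\alpha(u)=\alpha(0)+\int_0^u[J(\bar\eta),J(X_0)], \tag{7}$$
where $\alpha(0)$ is the $\mathfrak{so}(2,1)$-component of $A_0^{-1}\dot A$.

Now take $x=\gamma x_0$. Let $r=r_{m_0}(\gamma)$ and $\rho=\rho_0(\gamma)$, and let $\dot r$ and $\dot\rho$ be their derivatives in the directions $\dot m$ and $\dot z$. Taking difference quotients in (3) gives
$$\dot rr^{-1}=-\xi_n(U)+r\,\xi_n(0)\,r^{-1}+Z_0(U)^{-1}\dot\rho\rho^{-1}Z_0(U)+o(1).$$
In the limit, the $\mathfrak{so}(2,1)$-component of this equation is
$$\dot rr^{-1}+\alpha(0)-r\alpha(0)r^{-1}=\bigl(Z_0(U)^{-1}\dot\rho\rho^{-1}Z_0(U)\bigr)_{\mathfrak{so}(2,1)}-\int_0^U[J(\bar\eta),J(X_0)].$$
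The right side is a linear function of $\dot z$ alone. As $\gamma$ runs over a finite generating set, the left side is the image of $(\dot m,\alpha(0))$ under the differential of the immersion in (C). A left inverse of that differential expresses $\dot m$ and $\alpha(0)$ as linear functions of $\dot z$. ∎

By (7), each $\alpha(u)$ is then also a linear function of $\dot z$.

## §4. Proof that the variation of the bending is determined

**Proposition 7.** *If a secant has $\dot z=0$, then $\dot b=0$ and $\dot A=0$. For based secants, $\dot b$ depends only on $\dot z$.*

*Proof.* We consider only secants which are based or have $\dot z=0$. Call a quantity *determined* if it vanishes when $\dot z=0$ and depends only on $\dot z$ for based secants. We know that $\dot m$ and $\alpha(u)$ are determined.

*Step 1. For every generic $x$, the sequence $\eta_n(U)$ has a determined limit.*

Let $\eta$ be a limit point of this bounded sequence, let $\nu=A_0(x)e$, and let $v\in\mathbb H^2$ be close to $x$. The point $f_n(v)=A_n(x)v$ lies in the convex hull of $\Lambda_{z_n}$. So it is a positive combination of at most four points of $\Lambda_{z_n}$, with coefficients adding up to its time coordinate. It is orthogonal to $A_n(x)e$, so all these points are contact points. The same holds for $f_n'(v)$.

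Passing to a subsequence, we get two decompositions
$$A_0(x)v=\sum c_ip_i=\sum c_i'p_i',\qquad c_i,c_i'\ge0,$$
over contact points of $\nu$. Lemma 6 gives $D(p_i)\le0\le D(p_i')$, and therefore
$$\sum c_i\langle\nu,\dot p_i\rangle\ \le\ -\langle\eta,v\rangle\ \le\ \sum c_i'\langle\nu,\dot p_i'\rangle .$$
If $\dot z=0$, this gives $\langle\eta,v\rangle=0$. If the secant is based, then $D(p)\le0$ at every contact point of $\nu$, so the left inequality holds for every decomposition. Hence
$$-\langle\eta,v\rangle=\max\sum c_i\langle\nu,\dot p_i\rangle ,$$
where the maximum is over all decompositions of $A_0(x)v$ as a non-negative combination of contact points of $\nu$. The points $v$ span $\mathbb R^{2,1}$, so Step 1 is proved.

Taking $x=x_0$ shows that $\lim\eta_n(0)$ is determined. So is $\alpha(0)$, and hence so is $\dot A$.

*Step 2. For every generic $x$, the vectors*
$$Y_n(x)=\frac1{t_n}\int_{\mathcal G_x}N\,d(b_n'-b_n)$$
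*have a determined limit $Y(x)$.*

By (6) and Step 1, the following expression has a determined limit:
$$\frac1{t_n}\int_0^U(X_n'-X_n)=Y_n(x)+\frac1{t_n}\int_{\mathcal G_x}(N_{m_n}-N)\,d(b_n'-b_n)+\int_{\mathcal G_x}\frac{N_{m_n'}-N_{m_n}}{t_n}\,db_n' .$$
The second term on the right tends to $0$ by (1) and Lemma 3. In the third, the integrand converges uniformly and $b'_n\to b_0$ weakly. Its limit $\int\partial_mN(\dot m)\,db_0$ is determined, which proves Step 2.

*Step 3. For every generic $x$, the numbers $\delta_n=\bigl(b_n'(\mathcal G_x)-b_n(\mathcal G_x)\bigr)/t_n$ have a determined limit.*

Let $k:[0,l]\to\mathbb H^2$ be the unit speed geodesic from $x_0$ to $x$. Moving $x$ slightly does not change $\mathcal G_x$. So, by (E) and Fubini's theorem, we may assume that $k(s)$ is generic for almost every $s$. Write $Y_n(s)$ for $Y_n(k(s))$. Each $g\in\mathcal G_x$ crosses $k$ transversely at a parameter $s(g)$, which is a Lipschitz function of $g$ by compactness.

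For $\psi\in L^2[0,l]$,
$$\int_0^l\psi\,Y_n\,ds=\frac1{t_n}\int_{\mathcal G_x}\Bigl(\int_{s(g)}^l\psi\Bigr)N(g)\,d(b_n'-b_n).$$
By the Cauchy–Schwarz inequality, the integrand on the right has Hölder norm at most $C\|\psi\|_{L^2}$. Lemma 3 then shows that $Y_n$ is bounded in $L^2$. As it converges almost everywhere, $Y_n\to Y$ in $L^1[0,l]$.

Let $V$ be a Lipschitz field of unit tangent vectors to $\mathbb H^2$ along $k$, and set
$$I(V,Y)=\langle V(l),Y(l)\rangle-\int_0^l\Bigl\langle\frac{dV}{ds},Y\Bigr\rangle\,ds .$$
By Fubini's theorem,
$$I(V,Y_n)=\frac1{t_n}\int_{\mathcal G_x}\langle V(s(g)),N(g)\rangle\,d(b_n'-b_n).$$
The integrand is the cosine of an angle, so it is at most $1$. Call $V$ *adapted* to $b$ if the integrand equals $1$ on all leaves of $b$. If $V_n$ is adapted to $b_n$ and $V_n'$ to $b'_n$, then
$$I(V_n,Y_n)\le\delta_n\le I(V_n',Y_n). \tag{8}$$

Adapted fields can be chosen uniformly Lipschitz. Indeed, let $g_1,g_2$ be disjoint leaves crossing $k$ at $s_1,s_2$, whose normals make angles $\varphi_1,\varphi_2\in(-\frac\pi2,\frac\pi2)$ with $k$. Then
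$$1\le\langle N(g_1),N(g_2)\rangle\le\cos(\varphi_1-\varphi_2)+\cosh(s_1-s_2)-1 .$$
So $|\varphi_1-\varphi_2|\le C|s_1-s_2|$, and the angle extends to $[0,l]$ with the same Lipschitz constant. We choose $V_n$ and $V'_n$ in this way.

If $\dot z=0$, then $Y=0$ and (8) gives $\delta_n\to0$.

Suppose instead that the secant is based. The left inequality in (8) gives $\liminf\delta_n\ge I(V,Y)$ for every $V$ adapted to $b_0$. Any subsequence has a further subsequence along which $V_n'$ converges uniformly to some $V_*$, with derivatives converging weak-$*$ in $L^\infty$. Along it, $I(V_n',Y_n)\to I(V_*,Y)$. The field $V_*$ is adapted to $b_0$, because every leaf of $b_0$ is a limit of leaves of $b'_n$. Therefore
$$\lim\delta_n=\max\{\,I(V,Y): V\text{ adapted to }b_0\,\},$$
which proves Step 3.

Finally, $b(\mathcal G_x)$ is the distance from $x_0$ to $x$ in the tree dual to $b$, and the intersection number $i(b,\gamma)$ is the translation length of $\gamma$ in that tree. The usual formula for translation lengths [CuM] reads
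$$i(b,\gamma)=\max\bigl\{0,\ b(\mathcal G_{\gamma^2x_0})-b(\mathcal G_{\gamma x_0})\bigr\}.$$
The function $\max\{0,\cdot\}$ is Lipschitz and tangentiable. So Step 3 shows that every coordinate of $\dot b\in\mathbb R^d$ is determined. ∎

## §5. Proof of Theorems 1 and 2

We first show that $P$ is Lipschitz near $0$. Otherwise there are $z_n\ne z_n'$ tending to $0$ with $|z_n'-z_n|=o(t_n)$, where $t_n=|P(z_n')-P(z_n)|$. By continuity, $t_n\to0$. A subsequence is then a secant whose limit $(\dot z,\dot m,\dot b,\dot A)$ has norm $1$, with $\dot z=0$. This contradicts Propositions 5 and 7.

It follows that any sequences $z_n,z_n'\to0$ and $t_n\to0^+$ with $(z_n'-z_n)/t_n$ bounded contain a secant.

Take $t_n=|z_n'-z_n|$. Proposition 5 gives
$$m_{z'}-m_z-L(z'-z)=o(|z'-z|)\qquad\text{as } z,z'\to0 .$$
In particular $z\mapsto m_z$ is differentiable at $0$, with differential $L$. The base point was arbitrary, so it is differentiable everywhere. Since both $z$ and $z'$ vary in this estimate, the differential at $z$ tends to $L$ as $z\to0$. This proves Theorem 1.

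Now take $z_n=0$ and $z_n'/t_n\to\dot z$. The quotients $(b_{z_n'}-b_0)/t_n$ are bounded, and each of their limit points is the $\dot b$ of a based secant. By Proposition 7 they converge in $\mathbb R^d$, to a limit depending only on $\dot z$. A chart of $\mathcal{ML}(S)$ is locally the restriction of a piecewise linear map of $\mathbb R^d$, so the same is true in charts. This proves Theorem 2. ∎
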